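# Non-affine Landau-Ginzburg models beyond the toric case

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reichelt and Sevenheck identified the reduced quantum $\mathcal D$-module of a nef complete intersection in a toric manifold with the Fourier-Laplace transform of an intersection cohomology $\mathcal D$-module. We prove this mirror theorem without the toric hypothesis, and for vector bundles which need not split. The input is a Landau-Ginzburg mirror of an associated Fano manifold, which for complete intersections is the ambient space. The isomorphism identifies the quantum lattice with the lattice of the Hodge filtration. It applies to all nef complete intersections in flag varieties and, after completion, to those of arbitrary degree.

## 1 Introduction

The purpose of this paper is to show that the description of quantum $\mathcal D$-modules by intersection cohomology does not depend on toric geometry.

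Let $X$ be a projective toric manifold and $\mathcal E$ a sum of ample line bundles with $c_1(X)-c_1(\mathcal E)$ nef. The main result of Reichelt and Sevenheck [RS17, Theorem 6.13] expresses the reduced quantum $\mathcal D$-module of $(X,\mathcal E)$ through the intersection cohomology of a projective family. The corresponding statement for the Hodge filtration was proved in [RS20] and [Moc15]. All three papers rest on GKZ-systems.

Less is known for other ambient spaces. Iritani, Mann and Mignon [IMM16] treat $\mathcal E=K_X^{-1}$ by means of the second structure connection. That quantum Lefschetz acts as a Laplace transformation, or as a convolution in the sense of Katz, is a familiar idea; see [Gol07] and [Cot25]. Mirror candidates for complete intersections in Grassmannians go back to [BCKS98]. For flag varieties themselves, Chow [Cho23] proved that the quantum $\mathcal D$-module is the Brieskorn lattice of Rietsch's mirror [Rie08].

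We replace GKZ-systems by two tools. The first is the Fourier duality of Iritani and Koto [IK23, Kot23], which goes back to ideas of Teleman. The second is a finiteness criterion for Hodge lattices (Proposition 2.1), which makes tameness assumptions unnecessary.

### 1.1 The models

Let $X$ be a complex projective manifold of dimension $n$. Let $\mathcal E=\mathcal E_1\oplus\dots\oplus\mathcal E_c$, where $\mathcal E_j$ is globally generated of rank $r_j\geq1$. Put
$$\kappa:=c_1(X)-c_1(\mathcal E),\qquad P:=\mathbb P(\mathcal E_1^\vee)\times_X\dots\times_X\mathbb P(\mathcal E_c^\vee),\qquad \xi_j:=c_1(\mathcal O_{\mathbb P(\mathcal E_j^\vee)}(1)).$$
Projective bundles parametrize lines. Thus the $\xi_j$ are nef and $c_1(P)=\kappa+\sum r_j\xi_j$. **If all $\mathcal E_j$ are line bundles, then $P=X$.** We write $H\subset H_P$ for the even cohomology rings of $X$ and $P$.

Choose a basis $p_1,\dots,p_m$ of $\mathrm{NS}(X)/\text{torsion}$ consisting of nef classes. If $\kappa$ is nef, choose it with $\kappa\in\sum\mathbb R_{\ge0}p_a$. Put $q^d=\prod q_a^{p_a\cdot d}$, and let $T=(\mathbb C^*)^m$ have coordinates $q$. For a curve class $\beta$ on $P$ with image $d$ on $X$, we always substitute
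$$Q^\beta=(-1)^{c_1(\mathcal E)\cdot d}\,q^d\,t_1^{\xi_1\cdot\beta}\cdots t_c^{\xi_c\cdot\beta}\tag{1}$$
for the Novikov variable. If $P$ is Fano, (1) defines a smooth surjection from $T\times(\mathbb C^*)^c$ to $T_P:=\mathrm{Pic}(P)\otimes\mathbb C^*$. Finally, put $u(t):=\sum_{r_j=1}t_j$.

**Definition 1.1.** A *Landau-Ginzburg mirror* of a Fano manifold $P$ consists of a smooth affine variety $U$, a smooth morphism $U\to T_P$ of some relative dimension $\ell$, a function $w\in\mathcal O(U)$, and an isomorphism of $\mathcal O(T_P)[z]$-modules with connection
$$\Omega^\ell_{U/T_P}[z]\big/(zd+dw\wedge)\Omega^{\ell-1}_{U/T_P}[z]\;\cong\;H_P\otimes\mathcal O(T_P)[z]$$
between the Brieskorn lattice and the small quantum $\mathcal D$-module.

Toric Fano manifolds have such mirrors ([Giv98], [RS15, Proposition 4.10]). So do flag varieties of every Lie type: set the equivariant parameters to zero in [Cho23, Theorem 1.2]. That isomorphism is graded, hence also compatible with the connection in the $z$-direction. By the Künneth formula, products of these manifolds have mirrors as well.

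**Definition 1.2.** Given a mirror of $P$, put $\widetilde U:=U\times_{T_P}(T\times(\mathbb C^*)^c)$ and $F:=w+u(t)$. The *affine Landau-Ginzburg model* of $(X,\mathcal E)$ is the composition
$$\pi:\widetilde U\xrightarrow{\ \varphi=(-F,q,t)\ }\mathbb C_\lambda\times T\times(\mathbb C^*)^c\xrightarrow{\ g\ }\mathbb C_\lambda\times T,$$
where $g$ is the projection. Define pure Hodge modules
$$\mathcal N:=\operatorname{im}(\mathcal H^0\varphi_\dagger\mathcal O\to\mathcal H^0\varphi_+\mathcal O),\qquad \mathcal M^{IC}_\pi:=\operatorname{im}(\mathcal H^0\pi_\dagger\mathcal O\to\mathcal H^0\pi_+\mathcal O).$$
The *non-affine Landau-Ginzburg model* is the projective morphism
$$\Pi:\mathcal Z:=\mathbb C_\lambda\times T\times\mathbb P(1,r_1,\dots,r_c)\to\mathbb C_\lambda\times T,$$
together with the intermediate extension $\mathcal M^{IC}(\mathcal Z,\mathcal N)$ of $\mathcal N$.

### 1.2 Mirror correspondence

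Write $G_0(\mathcal M)$ for the lattice which the Hodge filtration induces in the localized Fourier-Laplace transform of $\mathcal M$. Put $\nu:=\ell+c-1$.

**Theorem 1.3** (see Theorem 5.2). *Suppose that $P$ is Fano and has a Landau-Ginzburg mirror. If $\kappa$ is nef, then near the large radius limit*
$$z^\nu G_0\big(\mathcal H^0\Pi_+\mathcal M^{IC}(\mathcal Z,\mathcal N)\big)\;\cong\;z^\nu G_0(\mathcal M^{IC}_\pi)\;\cong\;\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E).$$
*If all $\mathcal E_j$ are line bundles, the same holds for arbitrary $\kappa$ after completion at $q=0$.*

For toric $X$ this recovers [RS17, Theorem 6.13] and its refinement by lattices (Remark 5.4). Two parts of the result need no mirror.

- For **every** $(X,\mathcal E)$ as above, the big twisted, local and reduced quantum $\mathcal D$-modules are obtained from formal de Rham cohomology of the quantum $\mathcal D$-module of $P$ (Theorem 3.3).
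- If $P$ is Fano and $\kappa$ is nef, the reduced quantum $\mathcal D$-module is a direct image of an intermediate extension of that of $P$ (Theorem 4.3). This covers nef complete intersections of globally generated line bundles in every Fano manifold.

If some $r_j\geq2$ and $\kappa$ is not nef, we prove only Theorem 3.3. We do not treat non-ambient classes, and we do not compare rational structures or pairings.

### 1.3 Examples

The hypothesis on $P$ holds whenever $X$ is a product of flag varieties and toric Fano manifolds and $\mathcal E$ is a sum of nef line bundles. For the Calabi-Yau threefold of degree $(1,1,3)$ in $\mathrm{Gr}(2,5)$, the Plücker form [MR20] of Rietsch's mirror gives
$$F=\frac{x_{13}}{x_{12}}+\frac{x_{24}}{x_{23}}+\frac{x_{35}}{x_{34}}+\frac{x_{14}}{x_{45}}-q\,t_1t_2t_3^3\,\frac{x_{25}}{x_{15}}+t_1+t_2+t_3 .$$

One may also add a summand of higher rank whose projectivization is homogeneous. With the tautological bundles $\mathsf S$ and $\mathsf Q$, examples are the Calabi-Yau threefolds cut out by $\mathsf Q^\vee(2)$ in $\mathrm{Gr}(2,5)$ and by $\mathsf S^\vee(1)\oplus\mathcal O(1)^3$ in $\mathrm{Gr}(2,6)$.

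## 2 Fourier-Laplace transformation and Hodge lattices

In this section we compute Hodge lattices of non-proper direct images. No quantum cohomology is involved.

### 2.1 Preliminaries

We use algebraic left $\mathcal D$-modules and the functors $f_+$ and $f_\dagger=\mathbb Df_+\mathbb D$. On affine varieties we identify sheaves with their global sections. For affine $f$ we have $\mathcal H^if_+=0$ for $i>0$ and $\mathcal H^if_\dagger=0$ for $i<0$. Mixed Hodge modules [Sai88, Sai90] are denoted by their underlying $\mathcal D$-modules, and $F_0\mathcal O=\mathcal O$, $F_{-1}\mathcal O=0$. A map and its product with an identity map have the same name.

For a holonomic module $N$ on $\mathbb C_\lambda\times B$, put $\mathrm{FL}^{loc}(N):=N[\partial_\lambda^{-1}]$. This is a module on $\mathbb C_z^*\times B$, with $z=\partial_\lambda^{-1}$ and $z^2\partial_z=\lambda$. The functor $\mathrm{FL}^{loc}$ is exact. It commutes with direct images in $B$, and with duality up to $z\mapsto-z$. Hence it also commutes with $f_\dagger$ and with intermediate extensions in $B$.

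If $N$ is a mixed Hodge module, its *Hodge lattice* is
$$G_0(N):=\varinjlim_p\,(F_pN,\partial_\lambda)=\sum_pz^p\operatorname{im}(F_pN)\subset\mathrm{FL}^{loc}(N).$$
Morphisms of mixed Hodge modules are strict, so $G_0$ is exact. Its values have no $z$-torsion. Therefore, if $N'\to N$ becomes injective under $\mathrm{FL}^{loc}$, then
$$G_0(N')=\mathrm{FL}^{loc}(N')\cap G_0(N).\tag{2}$$

Let $\iota$ be the inclusion of the complement of a smooth divisor $\{t=0\}\subset B$. Let $V^\bullet$ be the Kashiwara-Malgrange filtration, with $t\partial_t-\alpha$ nilpotent on $\mathrm{gr}_V^\alpha$. By its uniqueness, it commutes with $\mathrm{FL}^{loc}$. Saito's formula [Sai93, Proposition 4.2] reads $F_p\iota_+N=\sum_i\partial_t^i(V^{-1}\cap\iota_*F_{p-i}N)$. Passing to the limit gives
$$G_0(\iota_+N)=\sum_{i\ge0}(z\partial_t)^i\big(V^{-1}\mathrm{FL}^{loc}(\iota_+N)\cap\iota_*G_0(N)\big).\tag{3}$$

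### 2.2 A finiteness criterion

Let $R_B\subset D_B[z]$ be the subalgebra generated by $\mathcal O(B)[z]$ and by $z$ times the vector fields. For a cohomologically tame function, the following comparison is due to Sabbah (see [Sab11, section 6]). We only need finite generation.

**Proposition 2.1.** *Let $f:U\to B$ be a smooth morphism of smooth affine varieties, of relative dimension $\ell$. Let $N$ be a mixed Hodge module on $\mathbb C_\lambda\times U$. Suppose that*
$$L:=\big(\Omega^\ell_{U/B}\otimes G_0(N)\big)\big/z\nabla\big(\Omega^{\ell-1}_{U/B}\otimes G_0(N)\big)$$
*is finitely generated over $R_B$. Then $z^\ell G_0(\mathcal H^0f_+N)\cong L$, and the map $G_0(\mathcal H^0f_\dagger N)\to G_0(\mathcal H^0f_+N)$ is surjective.*

*Proof.* Filtered de Rham complexes are compatible with direct images under closed embeddings. We may therefore assume $U=\mathbb C^\ell\times B$.

Let $\bar f:\mathbb P^\ell\times B\to B$ be the projection, and let $\bar N$ be either the $+$-extension or the $\dagger$-extension of $N$. Consider the complex
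$$K:=\varinjlim_pF_p\mathrm{DR}_{\mathbb P^\ell\times B/B}(\bar N)$$
on $\mathbb P^\ell\times B$, placed in degrees $-\ell,\dots,0$. Multiplication by $z^\ell$ identifies $H^0(U,K)$ with $L$. By strictness of projective direct images,
$$H^i(\mathbb P^\ell\times B,K)=G_0(\mathcal H^i\bar f_+\bar N).$$
These groups have no $z$-torsion, so their formation commutes with reduction modulo $z$.

We claim that the restriction map $G_0(\mathcal H^0\bar f_+\bar N)\to L$ is surjective modulo $z$. Regard $K/zK$ as a complex of quasi-coherent sheaves on $\mathbb P^\ell\times T^*B$. Over $\mathbb C^\ell\times T^*B$ it is the Koszul complex of the symbols of the $\ell$ fibre derivatives on
$$G_0(N)/zG_0(N)=\mathrm{gr}^FN/(\partial_\lambda-1)\mathrm{gr}^FN.$$
This module is finitely generated over $\mathcal O(\mathbb C_\lambda\times T^*U)$. Hence all cohomology of the Koszul complex is supported on the support of its top cohomology $L/zL$.

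By assumption this support is finite over $T^*B$. Its image $\Sigma\subset\mathbb C^\ell\times T^*B$ is therefore closed in $\mathbb P^\ell\times T^*B$. By excision, the composition
$$R\Gamma_\Sigma(K/zK)\to R\Gamma(\mathbb P^\ell\times T^*B,K/zK)\to R\Gamma(\mathbb C^\ell\times T^*B,K/zK)$$
is an isomorphism. This proves the claim. Thus the cokernel $C$ of the restriction map satisfies $C=zC$.

For the $+$-extension, the restriction map becomes bijective after inverting $z$, so it is injective. Moreover $C$ is finitely generated over $R_B$, in which $z$ is central. Hence a power of $z$ kills $C$, and $C=0$.

For the $\dagger$-extension we now have $C\cong G_0(M)$, where $M=\operatorname{coker}(\mathcal H^0f_\dagger N\to\mathcal H^0f_+N)$. The equality $C=zC$ says that the symbol of $\partial_\lambda$ vanishes on the characteristic variety of $M$. Since $M$ is regular, it is an inverse image from $B$ ([KS94, Proposition 5.4.5]). Then $\partial_\lambda$ is locally nilpotent on $M$, so $C=0$. $\square$

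### 2.3 Logarithmic lattices

Let $B$ be smooth and affine, $W$ a finite-dimensional vector space, and $\mathcal Q=W\otimes\mathcal O(B)[z,t_1,\dots,t_c]$. Suppose that $\mathcal Q[z^{-1}]$ has a flat connection with logarithmic poles along $t^{\mathbf 1}:=t_1\cdots t_c=0$. Suppose also that $\Lambda_j:=z\nabla_{t_j\partial_{t_j}}$ preserves $\mathcal Q$ and acts on $\mathcal Q/t_j\mathcal Q$ by a nilpotent endomorphism $\xi_j$ of $W$. Put
$$\mathcal Q^{loc}:=\mathcal Q[z^{-1},t^{-\mathbf 1}],\qquad D_j:=t_j^{-1}\Lambda_j,\qquad\mathcal P:=\mathbb C[D_1,\dots,D_c]\,t^{-\mathbf 1}\mathcal Q .$$
Let $\iota:(\mathbb C^*)^c\to\mathbb C^c$ be the inclusion.

**Lemma 2.2.**

1. *We have $\iota_+\mathcal Q^{loc}=\mathcal P[z^{-1}]$. The intermediate extension $\iota_{\dagger+}\mathcal Q^{loc}$ is the submodule generated by $\mathcal Q$.*
2. *Multiplication by $t^{-\mathbf 1}$ induces an isomorphism $\mathcal Q/\sum\Lambda_j\mathcal Q\cong\mathcal P/\sum D_j\mathcal P$.*
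3. *If $N$ is a mixed Hodge module with $z^kG_0(N)=\mathcal Q[t^{-\mathbf 1}]$, then $z^kG_0(\iota_+N)=\mathcal P$.*

*Proof.* For $b\in\mathbb Z^c$ and $x\in\mathcal Q$ we have
$$D_j(t^bx)\in t_j^{-1}t^b\big((\xi_j+b_jz)x+t_j\mathcal Q\big).\tag{4}$$
If $b_j\ne0$, a $\mathcal D$-submodule of $\iota_+\mathcal Q^{loc}$ containing $t^b\mathcal Q$ therefore contains $t_j^{-1}t^b\mathcal Q$. So $t^{-\mathbf 1}\mathcal Q$ generates the whole module, and every submodule which restricts to $\mathcal Q^{loc}$ contains $\mathcal Q$. This proves 1.

For $a\in\mathbb Z^c$ put $E_a:=\prod_{a_j\ge0}t_j^{a_j}\prod_{a_j<0}D_j^{-a_j}$. We have the relations
$$D_jt^{-\mathbf 1}t_jx=t^{-\mathbf 1}\Lambda_jx.\tag{5}$$
By induction on the order in $D$, they express every element of $\mathcal P$ as a finite sum $\sum E_at^{-\mathbf 1}\alpha_a$ with $\alpha_a\in W\otimes\mathcal O(B)[z]$.

This expression is unique. Indeed, let $a$ be minimal for the componentwise order among the indices with $\alpha_a\neq0$. By (4), the coefficient of $t^{a-\mathbf 1}$ in the sum is $\prod_{a_j<0}\prod_{l=1}^{-a_j}(\xi_j-lz)\,\alpha_a$, which is non-zero. Hence (5) is a complete set of relations for $\mathcal P$ as a quotient of the $\mathbb C[D]$-module $\mathbb C[D]\otimes\mathcal Q$. Setting $D=0$ gives 2.

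For 3, extend across the divisors $t_i=0$ one at a time. Put $\mathcal P_i:=\mathbb C[D_1,\dots,D_i]t^{-\mathbf 1}\mathcal Q$. We claim that the lattice after $i$ steps is $\mathcal P_i[t_{i+1}^{-1},\dots,t_c^{-1}]$.

By (4), the filtration $V^\bullet$ along $t_i=0$ is the filtration by the order in $t_i$. An element of $\mathcal P_{i-1}[t_i^{-1},\dots,t_c^{-1}]$ is a sum $\sum_{a\in\mathbb Z^{i-1}}E_at^{-\mathbf 1}\alpha_a$, where the $\alpha_a$ are now Laurent polynomials in $t_i,\dots,t_c$. Let $l$ be their least $t_i$-order. The uniqueness argument, applied modulo $t_i$, shows that the sum has $t_i$-order exactly $l-1$. So the intersection with $V^{-1}$ is $\mathcal P_{i-1}[t_{i+1}^{-1},\dots,t_c^{-1}]$, and (3) gives the claim. $\square$

## 3 Twisted quantum $\mathcal D$-modules

In this section $(X,\mathcal E)$ is as in subsection 1.1, with no assumption on $P$ or $\kappa$. We express its quantum $\mathcal D$-modules through that of $P$.

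### 3.1 Quantum Serre duality and Fourier duality

Classes in $H^{2k}$ have degree $k$. We put $\deg z=1$, $\deg q^d=\kappa\cdot d$ and $\deg t_j=r_j$. Cohomology-valued parameters are homogeneous of degree $1$. The connection in the $z$-direction is determined by the grading: $\nabla_{z\partial_z}$ is the degree operator minus the covariant derivative along the Euler field of the parameters. This differs from the normalization of [RS17] by an additive constant.

Let $\mathrm{QDM}(X,\mathcal E)=H[z][[q,\tau]]$ be the Euler-twisted quantum $\mathcal D$-module, graded so that $1$ has degree $\operatorname{rk}\mathcal E$. Let $\mathrm{QDM}(\mathcal E^\vee)$ be the quantum $\mathcal D$-module of the total space of $\mathcal E^\vee$, with Novikov variable $(-1)^{c_1(\mathcal E)\cdot d}q^d$. The reduced quantum $\mathcal D$-module is
$$\overline{\mathrm{QDM}}(X,\mathcal E):=\mathrm{QDM}(X,\mathcal E)/\ker(c_{top}(\mathcal E)\cup).$$
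For a sum of ample line bundles, it is the ambient quantum $\mathcal D$-module of the complete intersection. We refer to [IMM16] and [RS17, section 4.1].

We write $S^{tw}(\tau)$ and $S^{loc}(\tau)$ for the inverses of the standard fundamental solutions. They are homogeneous, of the form $\mathrm{id}+O(z^{-1})$, and satisfy $S(\tau)1=1+\tau/z+O(z^{-2})$. They transform $z\nabla_{\partial_\tau}$ and $z\nabla_{q_a\partial_{q_a}}$ into $z\partial_\tau$ and $zq_a\partial_{q_a}+p_a$.

The following identities of formal series are the non-equivariant limit of quantum Serre duality.

**Theorem 3.1** ([CG07, Corollary 2], [IMM16, Theorem 3.14]). *There is a homogeneous formal coordinate change $\tau\mapsto\tau^*$, with $\tau^*\equiv\tau\bmod q$, such that for $\alpha,\beta\in H$*
$$\int_XS^{tw}(\tau,-z)\alpha\cup S^{loc}(\tau^*,z)\beta=\int_X\alpha\cup\beta,\qquad c_{top}(\mathcal E)\,S^{tw}(\tau)=S^{loc}(\tau^*)\,c_{top}(\mathcal E).$$

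Let $(\mathbb C^*)^c$ scale the summands of $V:=\mathcal E^\vee$, with equivariant parameters $\chi_j$ of degree $1$. Let $e_j(\chi_j)$ be the equivariant Euler class of $\mathcal E_j^\vee$. It is monic of degree $r_j$, and $H_P=H[\xi]/(e_1(\xi_1),\dots,e_c(\xi_c))$.

Let $S^V$ and $S^P$ be the analogous operators for the equivariant theory of $V$ and for $P$, with the same signs in the Novikov variables. Since $\mathcal E$ is globally generated, the coefficients of $S^V$ are polynomial in $\chi$ and $z^{-1}$. We have $S^V|_{\chi=0}=S^{loc}$, and $S^V$ preserves the pairing $\int_X\alpha(-z)\beta(z)/\prod e_j(\chi_j)$.

For $f\in H[\chi][z^{\pm1}]$ put
$$\widehat f:=\sum_{k\in\mathbb N^c}\frac{t^k\,f(\xi+kz)}{\prod_j\prod_{l=1}^{k_j}e_j(\xi_j+lz)},\qquad \mathcal S_jf:=e_j(\chi_j)\,f|_{\chi_j\mapsto\chi_j-z}.$$
The map $f\mapsto\widehat f$ is injective, because a polynomial vanishing on $\mathbb N^c$ is zero. Comparing coefficients and using $e_j(\xi_j)=0$ gives
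$$\widehat{\chi_jf}=(zt_j\partial_{t_j}+\xi_j)\widehat f,\qquad\widehat{\mathcal S_jf}=t_j\widehat f.\tag{6}$$

**Theorem 3.2** ([Kot23, Theorem 1.1 and Remark 1.3]; [IK23] for $c=1$). *Let $s$ be a finite set of variables, and let $\tau\in H[\chi][[q,s]]$ vanish at $q=s=0$. Then $\widehat{S^V(\tau)1}$ lies on the Givental cone of $P$. That is,*
$$\widehat{S^V(\tau)1}=S^P(\sigma)v$$
*with $\sigma\in H_P[[q,s,t]]$ and $v\in H_P[z][[q,s,t]]$, where $\sigma=0$ and $v=1$ at the origin.*

Summands of rank one are allowed here. The pair $(\sigma,v)$ is determined order by order by the coefficients of $z^i$, $i\ge-1$, on the left. So it is unique, also modulo any power of the ideal $\mathfrak m:=(q,s)$. It is homogeneous if $\tau$ is.

### 3.2 The formal correspondence

From now on $s$ denotes the general point of $H\subset H_P$, and also its coordinates. Let $\star$ be the quantum product of $P$ at $s$. On $\widehat{\mathcal Q}:=H_P[z,t][[q,s]]$ we consider the quantum connection of $P$ twisted by $e^{u(t)/z}$. Thus
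$$\Lambda_j:=z\nabla_{t_j\partial_{t_j}}=zt_j\partial_{t_j}+\xi_j\star+\,t_j\frac{\partial u}{\partial t_j},\qquad z\nabla_{q_a\partial_{q_a}}=zq_a\partial_{q_a}+p_a\star .$$
Since $\deg t_j>0$, each coefficient of a homogeneous series in $(q,s)$ is polynomial in $t$. So these operators are well defined. By the divisor axiom, $\Lambda_j\equiv\xi_j\cup$ modulo $t_j$. Put
$$\widehat{\mathcal G}_+:=\widehat{\mathcal Q}\Big/\sum_j\Lambda_j\widehat{\mathcal Q},\qquad\widehat{\mathcal G}_\dagger:=t^{\mathbf 1}\widehat{\mathcal Q}\Big/\sum_j\Lambda_jt^{\mathbf 1}\widehat{\mathcal Q}.\tag{7}$$

**Theorem 3.3.** *There are homogeneous formal coordinate changes $\mathrm{Mir},\mathrm{Mir}'\in H[[q,s]]$, both congruent to $s$ modulo $q$, and graded isomorphisms of modules with connection*
$$\widehat{\mathcal G}_\dagger\cong\mathrm{Mir}^*\mathrm{QDM}(X,\mathcal E),\qquad\widehat{\mathcal G}_+\cong\mathrm{Mir}'^*\mathrm{QDM}(\mathcal E^\vee).$$
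*Modulo $\mathfrak m$ they send $t^{\mathbf 1}\alpha$, respectively $\alpha$, to $\alpha$, for every $\alpha\in H$. The natural map $\widehat{\mathcal G}_\dagger\to\widehat{\mathcal G}_+$ becomes cup product with $c_{top}(\mathcal E^\vee)$. In particular its image is $\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E)$.*

*Proof. Step 1.* This step follows [IK23]. Let $\tau$ be as in Theorem 3.2 and homogeneous, and let $f\in H[\chi]$ be homogeneous. Apply the theorem to $\tau+\epsilon f$, and take $z\partial_\epsilon$ at $\epsilon=0$. This gives
$$\widehat{S^V(\tau)f}=S^P(\sigma)\,\Theta f,\qquad\Theta f:=\partial_\epsilon\sigma\star_\sigma v+z\partial_\epsilon v .\tag{8}$$
By homogeneity, $\Theta$ extends to a $\mathbb C[z][[q,s]]$-linear map $H[\chi,z][[q,s]]\to\widehat{\mathcal Q}$.

Its reduction $\Theta_0$ modulo $\mathfrak m$ does not depend on $\tau$. Since $\widehat1=1+u/z+O(z^{-2})$, we have $\sigma\equiv u$ and $v\equiv1$ modulo $\mathfrak m$, and $\Theta_0\alpha=\alpha$ for $\alpha\in H$. Moreover $\Theta_0\mathcal S_j=t_j\Theta_0$ by (6), and $(\Theta_0f)|_{t=0}=f(\xi)$.

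Let $t_j$ act on $H[\chi]$ by $e_j(\chi_j)$. Then $\Theta_0|_{z=0}:H[\chi]\to H_P[t]$ is a map of finite free graded $\mathbb C[t]$-modules which is bijective modulo $t$. So it is bijective. Consequently $\Theta_0$ and $\Theta$ are bijective.

*Step 2.* We choose $\tau$ so that $\sigma(\tau)=u+s$. At $q=0$ the choice $\tau=s$ works, because there $\widehat{S^V(s)1}=e^{s/z}\,\widehat1$.

Let $f\in\mathfrak m^kH[\chi][[q,s]]$ with $k\geq1$. Write $\Theta_0f=a+zb$ with $a$ independent of $z$. Modulo $\mathfrak m^{k+1}$ we have
$$\widehat{S^V(\tau+f)1}\equiv S^P(\sigma)(v+a/z+b)\equiv S^P(\sigma+a)(v+b).$$
By uniqueness, $\sigma(\tau+f)\equiv\sigma(\tau)+a$. The map $f\mapsto a$ is bijective by Step 1. Successive corrections therefore yield a homogeneous solution $\tau\equiv s\bmod q$.

*Step 3.* Put $\mathcal T:=S^V(\tau)H[\chi,z][[q,s]]$. The string equation gives $S^P(u+s)=e^{u/z}S^P(s)$. By (6) and (8), the isomorphism $S^V(\tau)\Theta^{-1}:\widehat{\mathcal Q}\to\mathcal T$ transforms
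$$\Lambda_j,\quad t_j,\quad z\nabla_{q_a\partial_{q_a}},\quad z\nabla_{\partial_s}\qquad\text{into}\qquad\chi_j,\quad\mathcal S_j,\quad zq_a\partial_{q_a}+p_a,\quad z\partial_s .$$
Put $\mathrm{Mir}':=\tau|_{\chi=0}$. Let $\mathrm{Mir}$ be its preimage under the coordinate change of Theorem 3.1. Since $\chi_j\mathcal S_j=\mathcal S_j(\chi_j+z)$, we obtain
$$\widehat{\mathcal G}_+\cong\mathcal T|_{\chi=0}=S^{loc}(\mathrm{Mir}')H[z][[q,s]],\qquad\widehat{\mathcal G}_\dagger\cong\mathcal T|_{\chi_1=\dots=\chi_c=-z}.$$
The natural map between them is multiplication by $\prod e_j(0)=c_{top}(\mathcal E^\vee)$.

It remains to identify the second module. Let $f,h\in\mathcal T$. Then $\mathcal S_1\cdots\mathcal S_ch\in\mathcal T$. As $S^V$ preserves the equivariant pairing, the series
$$\int_X\frac{f(\chi,-z)\,(\mathcal S_1\cdots\mathcal S_ch)(\chi,z)}{\prod e_j(\chi_j)}=\int_Xf(\chi,-z)\,h(\chi_1-z,\dots,\chi_c-z,z)$$
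contains no negative power of $z$. Set $\chi=0$ and use the first identity of Theorem 3.1. This gives
$$\mathcal T|_{\chi=-z}\subset S^{tw}(\mathrm{Mir})H[z][[q,s]].$$
Both sides are free over $\mathbb C[z][[q,s]]$, with bases which reduce modulo $\mathfrak m$ to a basis of $H$. So they are equal. The second identity of Theorem 3.1 finishes the proof. $\square$

## 4 Intersection cohomology of the quantum connection

In this section $P$ is Fano and $s=0$. We show that the modules (7) come from algebraic ones, and we relate these to an intermediate extension.

The connection now preserves $\mathcal Q:=H_P[z,q,t]$. Define $\mathcal G_+$ and $\mathcal G_\dagger$ by (7), with $\mathcal Q$ in place of $\widehat{\mathcal Q}$. Their $q$-adic completions are $\widehat{\mathcal G}_+|_{s=0}$ and $\widehat{\mathcal G}_\dagger|_{s=0}$. Put
$$\mathcal G^{IC}:=\{x\in\mathcal G_+\mid(zq_1\cdots q_m)^kx\in\operatorname{im}(\mathcal G_\dagger)\text{ for some }k\}.$$
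By Theorem 3.3, the closure of the image of $\mathcal G_\dagger$ in the completion of $\mathcal G_+$ is a direct summand. Hence it is also the closure of the image of $\mathcal G^{IC}$.

### 4.1 Finiteness and convergence

We consider two cases.

**(N)** The class $\kappa$ is nef.

**(S)** All $\mathcal E_j$ are line bundles.

In case (S), write $\xi_j=\sum l_{ja}p_a$. A monomial section $x=z^iq^dt^b\alpha$, with $\alpha\in H$ and integer exponents, satisfies
$$t_jx=\Big(\Lambda_j-\sum_al_{ja}\,z\nabla_{q_a\partial_{q_a}}-z(b_j-\xi_j\cdot d)\Big)x.\tag{9}$$
Hence $H$ generates $\mathcal G_+|_T$ over $R_T$. In this case we put $T^\circ:=T$.

In case (N) all $q_a$ have non-negative degree. Define the *weight* on $\mathcal Q$ by giving classes and the $t_j$ their degrees, and giving $z$ and $q$ weight zero. By homogeneity, $\Lambda_j$ raises the weight by at most one. Its part $\Lambda_j^0$ of weight one is $\mathbb C[q,t]$-linear. It involves neither $z$ nor any $q_a$ of positive degree.

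**Lemma 4.1.** *In case (N) there is $\delta\in\mathbb C[q]$ of degree zero, with $\delta(0)\neq0$, such that the following holds over $A:=\mathbb C[q,\delta^{-1}]$.*

1. *The $A$-module $C:=(H_P\otimes A[t])/\sum_j\operatorname{im}\Lambda_j^0$ is generated by $H$.*
2. *The natural maps $H\otimes A[z]\to\mathcal G_+[\delta^{-1}]$ and $t^{\mathbf 1}H\otimes A[z]\to\mathcal G_\dagger[\delta^{-1}]$ are bijective.*
3. *The image of $\mathcal G_\dagger[\delta^{-1}]$ is a direct summand of $\mathcal G_+[\delta^{-1}]$, and so equals $\mathcal G^{IC}[\delta^{-1}]$.*

*Proof.* Before inverting $\delta$, each weight piece $C_l$ is a finite $\mathbb C[q]$-module, defined over the variables of degree zero. By Theorem 3.3, $C/(q)C=\widehat{\mathcal G}_+/(z,\mathfrak m)=H$. By Nakayama's lemma we can choose $\delta$ so that $H$ generates $C_l$ for all $l\le\dim P+\max r_j$.

Then $C_l=0$ for $\dim P<l\le\dim P+\max r_j$. For $l>\dim P$ we have $C_l=\sum t_jC_{l-r_j}$, so all higher pieces vanish too. This proves 1.

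Surjectivity in 2 follows by induction on the weight. For $\mathcal G_\dagger$, note that $t^{-\mathbf 1}\Lambda_jt^{\mathbf 1}=\Lambda_j+z$ has the same part of weight one. Injectivity follows by mapping to the completions.

The matrix of $\mathcal G_\dagger\to\mathcal G_+$ has homogeneous entries. By Theorem 3.3, its generic rank equals the rank of its value $c_{top}(\mathcal E^\vee)\cup$ at $q=0$. Choose a minor of this size which is non-zero at $q=0$. It has degree zero, hence does not involve $z$. Multiplying $\delta$ by its numerator gives 3. $\square$

In case (N) we put $T^\circ:=\{q\in T\mid\delta(q)\ne0\}$. Let $B_\varepsilon\subset\mathbb C^m$ be a small ball around $0$, and let $B_\varepsilon^*:=B_\varepsilon\cap T$.

**Proposition 4.2.** *In case (N), the maps $\mathrm{Mir}$ and $\mathrm{Mir}'$ take values in $H^0\oplus H^2$ and converge on some $B_\varepsilon$. The isomorphisms of Theorem 3.3 are holomorphic on $\mathbb C_z\times B_\varepsilon$. There they identify $\mathcal G^{IC}$ with $\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E)$.*

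*Proof.* The statement about the values follows from homogeneity. Trivialize $\mathcal G_+$ by Lemma 4.1, and write $z\nabla_{q_a\partial_{q_a}}=zq_a\partial_{q_a}+\Omega_a$. The $\Omega_a$ are holomorphic, and $\Omega_a|_{q=0}=p_a\cup$ is nilpotent.

Let $\Phi$ be the matrix of the formal isomorphism. The series $S:=S^{loc}(\mathrm{Mir}')\Phi$ solves
$$(zq_a\partial_{q_a}+p_a)S=S\,\Omega_a,\qquad S|_{q=0}=\mathrm{id}.$$
On each line through $q=0$ this is a Fuchsian system with nilpotent residue. Hence $S=\sum_kS_k(q)z^k$ converges on $\mathbb C_z^*\times B_\varepsilon$.

By homogeneity, $\Phi^{-1}=\sum_{l=0}^n\Psi_l(q)z^l$. The condition $S\Phi^{-1}=\mathrm{id}+O(z^{-1})$ says that $\sum_lS_{k-l}\Psi_l$ is the identity for $k=0$ and zero for $1\le k\le n$. This finite linear system has holomorphic coefficients, and its matrix at $q=0$ is the identity. So $\Phi^{-1}$ converges after shrinking $\varepsilon$. Then $S^{loc}(\mathrm{Mir}')$ and $\mathrm{Mir}'$ converge as well. The determinant of $\Phi^{-1}$ has degree zero, so it is independent of $z$ and invertible near $q=0$.

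The same argument applies to $\mathcal G_\dagger$. The last assertion follows from Lemma 4.1, 3. $\square$

### 4.2 The intermediate extension

Consider the flat bundle $\mathcal Q^{loc}$ on $\mathbb C_z^*\times T^\circ\times(\mathbb C^*)^c$. Let $\mathcal M^{IC}(\mathcal Q^{loc})$ be its intermediate extension to $\mathbb C_z^*\times T^\circ\times\mathbb P(1,r_1,\dots,r_c)$. As usual, $\mathcal D$-modules on this space are defined through an embedding into a smooth variety. We again write $g$ and $\Pi$ for the projections to $\mathbb C_z^*\times T^\circ$. Lemma 2.2 gives $\mathcal H^0g_+\mathcal Q^{loc}=\mathcal G_+[z^{-1}]$.

**Theorem 4.3.** *In cases (N) and (S) we have $\mathcal H^i\Pi_+\mathcal M^{IC}(\mathcal Q^{loc})=0$ for $i\ne0$. Over $T^\circ$, restriction induces an isomorphism*
$$\mathcal H^0\Pi_+\mathcal M^{IC}(\mathcal Q^{loc})\cong\operatorname{im}\big(\mathcal H^0g_\dagger\mathcal Q^{loc}\to\mathcal H^0g_+\mathcal Q^{loc}\big)=\mathcal G^{IC}[z^{-1}].$$

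*Proof.* The substitution $t_j=x_j^{r_j}$ defines a finite Galois cover $\mathbb P^c\to\mathbb P(1,r_1,\dots,r_c)$, which is étale over the torus. Let $\mathcal Q'$ be the pull-back of $\mathcal Q^{loc}$. Direct images under finite maps commute with intermediate extensions. We may therefore work with $\mathcal Q'$ and take invariants at the end.

Write $(\mathbb C^*)^c\xrightarrow{\iota}\mathbb C^c\xrightarrow{\bar\iota}\mathbb P^c$ for the inclusions. We first show that $\bar\iota_+\iota_+\mathcal Q'$ has no nearby cycles along the hyperplane at infinity. That is, every section lies in every $V^\alpha$. By symmetry we may work in the chart with coordinates $y=1/x_1$ and $y_i=x_i/x_1$ for $i\geq2$. The operators $\Lambda_j$ and $\nabla_{q_a\partial_{q_a}}$ belong to $V^0\mathcal D$ along $y=0$.

In case (S), formula (9) shows that every monomial section $x$ lies in $y\,V^0\mathcal D\cdot x$. So it lies in every $V^\alpha$.

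In case (N), let $\mathcal L$ be the $\mathcal O$-module generated by the sections $y^{\deg\beta}\beta$, for homogeneous $\beta\in H_P$. Then $y^{-k}\mathcal L$ is the weight filtration on $\mathcal L[y^{-1}]$. By Lemma 4.1, $C\otimes_{\mathbb C[t]}\mathbb C[x]$ vanishes in large weights, so it becomes zero when $x_1$ is inverted. This means that
$$y^k\mathcal L=\sum_j\Lambda_jy^{k+1}\mathcal L+y^{k+1}\mathcal L\qquad\text{for all }k\in\mathbb Z.$$
The same holds for $\mathcal L_l:=(y_2\cdots y_c)^{-l}\mathcal L$, since conjugation by a monomial changes $\Lambda_j$ only by a constant multiple of $z$.

Thus $y^k\mathcal L_l\subset V^0\mathcal D\cdot y^{k'}\mathcal L_l$ for all $k'$. The coherent module $\mathcal L_l$ lies in some $V^\alpha$, so $y^k\mathcal L_l\subset V^{\alpha+k'}$ for all $k'\geq0$. The modules $y^k\mathcal L_l$ exhaust $\bar\iota_+\iota_+\mathcal Q'$, which proves the claim.

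Let $\mathcal C$ be the category of holonomic modules on $\mathbb C_z^*\times T^\circ\times\mathbb C^c$ without nearby cycles at infinity. The nearby cycle functor defined by $V^\bullet$ is exact and commutes with duality (see [MM04]). So $\mathcal C$ is stable under subquotients and duality, and $\bar\iota_\dagger N=\bar\iota_+N$ for $N\in\mathcal C$. Since $\Pi\bar\iota$ is affine and $\Pi$ is proper, the functor $(\Pi\bar\iota)_\dagger=(\Pi\bar\iota)_+$ on $\mathcal C$ is concentrated in degree zero. Hence it is exact.

By the Poincaré pairing, $\mathcal Q'$ is self-dual up to $z\mapsto-z$. Therefore all terms of
$$\iota_\dagger\mathcal Q'\twoheadrightarrow\iota_{\dagger+}\mathcal Q'\hookrightarrow\iota_+\mathcal Q'$$
lie in $\mathcal C$. Applying the exact functor and taking invariants gives the vanishing and the first isomorphism.

It also shows that the image in question is the image of the top de Rham cohomology of $\iota_{\dagger+}\mathcal Q^{loc}$. By Lemma 2.2, 1, this is spanned by the forms in $\mathcal Q[z^{-1}]\,dt=t^{\mathbf 1}\mathcal Q[z^{-1}]\,dt/t^{\mathbf 1}$. So it equals $\mathcal G^{IC}[z^{-1}]$. $\square$

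## 5 Mirror correspondences

We now suppose that $P$ is Fano and has a Landau-Ginzburg mirror, and we combine the previous sections. The notation is that of Definition 1.2.

**Proposition 5.1.** *In cases (N) and (S) we have, over $T^\circ$,*
$$z^\nu G_0(\mathcal H^0\pi_+\mathcal O)\cong\mathcal G_+,\qquad z^\nu G_0\big(\mathcal H^0\Pi_+\mathcal M^{IC}(\mathcal Z,\mathcal N)\big)\cong z^\nu G_0(\mathcal M^{IC}_\pi)\cong\mathcal G^{IC}.$$

*Proof.* Let $M_\dagger$ and $M_+$ be the two direct images of $\mathcal O_U$ in degree zero under the map $U\to\mathbb C_\lambda\times T_P$ with first component $-w$. The direct image of $\mathcal O_U$ under the graph embedding of $-w$ has Hodge lattice $z\,\mathcal O(U)[z]e^{w/z}$. The Brieskorn lattice is finitely generated by Definition 1.1, so Proposition 2.1 applies.

It follows that $z^{\ell-1}G_0(M_+)$ is the small quantum $\mathcal D$-module of $P$, and that $\mathrm{FL}^{loc}(M_\dagger)\to\mathrm{FL}^{loc}(M_+)$ is surjective. By duality both sides of this map are flat bundles of the same rank. So it is bijective.

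Now pull back along the smooth map $(\lambda,q,t)\mapsto(\lambda+u(t),Q(q,t))$. By base change, the modules $\mathcal H^0\varphi_\dagger\mathcal O$, $\mathcal N$ and $\mathcal H^0\varphi_+\mathcal O$ all have transform $\mathcal Q^{loc}$ and Hodge lattice $z^{1-\ell}\mathcal Q[t^{-\mathbf 1}]$.

As $\varphi$ and $g$ are affine, we have $\mathcal H^0\pi_+=\mathcal H^0g_+\mathcal H^0\varphi_+$ and $\mathcal H^0\pi_\dagger=\mathcal H^0g_\dagger\mathcal H^0\varphi_\dagger$. Apply Proposition 2.1 to $\iota_+\mathcal H^0\varphi_+\mathcal O$ and the projection $T^\circ\times\mathbb C^c\to T^\circ$. By Lemma 2.2, the module $L$ is $z^{1-\ell}\mathcal G_+|_{T^\circ}$. It is finitely generated by subsection 4.1. This gives the first isomorphism.

By Theorem 4.3, the maps from $\mathcal H^0\Pi_+\mathcal M^{IC}(\mathcal Z,\mathcal N)$ and from $\mathcal M^{IC}_\pi$ to $\mathcal H^0\pi_+\mathcal O$ become injective under $\mathrm{FL}^{loc}$. Both have image $\mathcal G^{IC}[z^{-1}]$. The remaining isomorphisms follow from (2). $\square$

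**Theorem 5.2.** *Let $X$ be a projective manifold and $\mathcal E=\bigoplus\mathcal E_j$ a sum of globally generated vector bundles. Suppose that $P$ is Fano and has a Landau-Ginzburg mirror.*

1. *If $\kappa$ is nef, there are isomorphisms of modules with connection on $\mathbb C_z\times B_\varepsilon^*$*
$$\begin{aligned}\mathrm{FL}^{loc}(\mathcal H^0\pi_\dagger\mathcal O)&\cong\mathrm{Mir}^*\mathrm{QDM}(X,\mathcal E)[z^{-1}],\\ z^\nu G_0(\mathcal H^0\pi_+\mathcal O)&\cong\mathrm{Mir}'^*\mathrm{QDM}(\mathcal E^\vee),\\ z^\nu G_0\big(\mathcal H^0\Pi_+\mathcal M^{IC}(\mathcal Z,\mathcal N)\big)\cong z^\nu G_0(\mathcal M^{IC}_\pi)&\cong\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E).\end{aligned}$$
*Up to $z\mapsto-z$ and a power of $z$, the lattice $\mathrm{Mir}^*\mathrm{QDM}(X,\mathcal E)$ is dual to $G_0(\mathcal H^0\pi_+\mathcal O)$.*

2. *Let all $\mathcal E_j$ be line bundles and let $\kappa$ be arbitrary. Then the Hodge lattices in the second and third line are the restrictions to $T$ of $\mathcal G_+$ and $\mathcal G^{IC}$. The $q$-adic completion of $\mathcal G_+$ is $\mathrm{Mir}'^*\mathrm{QDM}(\mathcal E^\vee)$. The closure of the image of $\mathcal G^{IC}$ in it is $\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E)$.*

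*Proof.* The second and third line of 1 follow from Propositions 5.1 and 4.2. The duality statement then follows from Theorem 3.1. It implies the first line, because $\mathcal H^0\pi_\dagger\mathcal O$ is dual to $\mathcal H^0\pi_+\mathcal O$. Part 2 follows from Proposition 5.1, Theorem 3.3 and the remarks at the beginning of section 4. $\square$

**Corollary 5.3.** *In the situation of Theorem 5.2, 1, the module $\mathrm{Mir}^*\overline{\mathrm{QDM}}(X,\mathcal E)$ extends to an algebraic bundle on $\mathbb C_z\times T^\circ$ which underlies a variation of pure polarized non-commutative Hodge structures. In particular this holds for every nef complete intersection in a flag variety.*

*Proof.* The extension is $\mathcal G^{IC}$. It is locally free by Lemma 4.1. By Proposition 5.1 it is, up to a Tate twist, the Hodge lattice of a polarizable pure Hodge module. Such a lattice underlies a variation of pure polarized non-commutative Hodge structures by [Sab08, Corollary 3.15], applied as in [RS17, Corollary 6.14] and [RS20, section 6]; see also [Moc15]. $\square$

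**Remark 5.4.** Let $X$ be toric, the $\mathcal E_j$ ample line bundles and $\kappa$ nef. Then $P=X$ is Fano. For Givental's mirror, $\pi$ is the affine model of [RS17, Definition 6.3]. By [RS17, Lemma 2.12, Theorem 3.6 and Proposition 6.7], the transformed intersection cohomology module of that paper is $\mathrm{FL}^{loc}(\mathcal M^{IC}_\pi)$.

The mirror maps agree as well. Let $\sum J_dQ^d$ be the small $J$-function of $X$. By (6), the class of $t^{\mathbf 1}$ in $\mathcal G_\dagger$ corresponds in Step 3 of the proof of Theorem 3.3 to
$$\sum_dJ_d\,q^d\prod_j\prod_{l=1}^{\xi_j\cdot d}(\xi_j+lz),$$
which is Givental's $I$-function. So Theorem 5.2 contains [RS17, Theorem 6.13].

**Remark 5.5.** The completion in Theorem 5.2, 2 cannot be omitted. For $X=\mathbb P^n$ and $\mathcal E=\mathcal O(k)$ we have
$$\mathcal G_+/z\mathcal G_+=\mathbb C[q,x]/(x^{n+1}-k^kqx^k).$$
If $k>n+1$, this has rank $k$ over $T$, whereas $\mathrm{QDM}(\mathcal E^\vee)$ has rank $n+1$.
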